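\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\w{{\bf w}}
\def\T{{\mathcal T}}
\def\cS{{\mathcal S}}

\title{Staircase tableaux, column by column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, Boussicault and Dasse-Hartaut used tree-like tableaux to match the staircase tableaux
having neither $\delta$ nor $q$ with lazy lattice paths. We derive this bijection, with its five
statistics, from one lemma about the first column. We also recover their results at $q=1$, replacing
their ribbon insertion by the addition of a leaf to a forest.
\end{abstract}

\maketitle

\section*{Introduction}

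In the {\em Partially Asymmetric Simple Exclusion Process} (PASEP), particles move along a finite
row of sites, and may enter or leave at both ends. Its steady state can be computed by a matrix
product \cite{DEHP}, and Corteel and Williams \cite{CW} expressed it as a weighted count of staircase
tableaux. Specializations of the resulting partition function $Z_n(y;\alpha,\beta,\gamma,\delta;q)$
were studied in \cite{CSSW}. Three of them were then treated by Aval, Boussicault and Dasse-Hartaut
\cite{ABD}, using a labeled version of the tree-like tableaux of \cite{ABN}.

Our purpose is to obtain the results of \cite{ABD} by simpler means. We regard as the main one the
bijection with lazy paths, which solves Problem~5.8 of \cite{CSSW}. The proof in \cite{ABD}, the only one we know,
converts a staircase tableau into a tree-like tableau and then into a binary tree, locates the nodes that may carry a $\gamma$,
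codes the tree by a path, and reflects some factors. None of these intermediate objects is needed.
A tableau with $r$ rows free of $\beta$ has $r+3$ possible new first columns, a path
beginning with a run of $r$ steps has $r+3$ matching extensions, and the theorem follows by induction.

There are two sections. Section~\ref{sec:tools} gives the definitions, and an insertion
which needs neither special boxes nor ribbons. Section~\ref{sec:app} contains:
\begin{itemize}
\item a recurrence at $q=1$, whose case $y=1$ is the product formula;
\item the location of the zeros of $Z_n(y;1,1,0,1;1)$;
\item the bijection with lazy paths (Theorem~\ref{thm:main}).
\end{itemize}
The last item is independent of the others and may be read directly after Section~\ref{sec:def}.
No result of \cite{ABD} is used. The closest earlier work is discussed in remarks following the proofs.

\section{Staircase tableaux and increasing forests}
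\label{sec:tools}

\subsection{Staircase tableaux}
\label{sec:def}

We number the columns of the shape $(n,n-1,\dots,1)$ from left to right and its rows from
{\em bottom to top}. The box $(i,k)$, in row $i$ and column $k$, exists for $1\le k\le i\le n$,
and is diagonal when $i=k$.

\begin{defi}
A {\em staircase tableau} of size $n\ge0$ is a filling of some boxes of this shape, including all the
diagonal ones, by letters $\alpha,\beta,\gamma,\delta$, such that:
\begin{itemize}
\item a letter with another letter above it in its column is $\beta$ or $\delta$;
\item a letter with another letter to its left in its row is $\alpha$ or $\gamma$.
\end{itemize}
\end{defi}

The {\em word} of a column lists its letters from top to bottom, and the first of them is its {\em head}.
Thus every $\alpha$ and every $\gamma$ is a head. A row is {\em free} if it contains no $\beta$ or $\delta$,
that is, if its leftmost letter is $\alpha$ or $\gamma$. In \cite{ABD}, columns and rows are said to be
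{\em indexed} by their head and by their leftmost letter respectively.

\begin{defi}
An empty box {\em sees} the nearest letter to its right and the nearest letter below it.
It has weight $q$ if it sees $\delta$ to its right, or if it sees $\alpha$ or $\gamma$ to its right and
$\beta$ or $\gamma$ below. Otherwise it has weight $1$. The {\em weight} $\w(\T)$ of a tableau $\T$ is the product of its letters
and of the weights of its empty boxes.
\end{defi}

Writing $t(\T)$ for the number of diagonal letters equal to $\alpha$ or $\delta$, we set
$$Z_n(y;\alpha,\beta,\gamma,\delta;q)=\sum_{\T\text{ of size }n}\w(\T)\,y^{t(\T)}.$$

\begin{figure}[ht]
$$
\begin{array}{|c|c|c|c|}
\cline{1-4}
\beta & & & \gamma\\ \cline{1-4}
\beta & \alpha & \alpha\\ \cline{1-3}
 & \beta\\ \cline{1-2}
\beta\\ \cline{1-1}
\end{array}
$$
\caption{A tableau of weight $\alpha^2\beta^4\gamma$, with column words $\beta\beta\beta$, $\alpha\beta$, $\alpha$, $\gamma$}
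\label{fig:ex}
\end{figure}

\subsection{Labeled increasing forests}

In an {\em increasing forest} on $\{1,\dots,n\}$, each vertex $k$ is either a root or has a parent $p(k)<k$.
We count a vertex among its own ancestors and descendants, and denote by $m(k)$ the largest descendant of $k$.

\begin{defi}
A {\em labeled forest} is an increasing forest in which each vertex $k$, with $d$ children say,
carries a word $W_k$ of length $d+1$ such that:
\begin{itemize}
\item the first letter is $\alpha$ or $\gamma$, except that all four letters are allowed at a root;
\item the other letters are $\beta$ or $\delta$.
\end{itemize}
\end{defi}

Given a tableau $\T$, let $W_k$ be the word of column $k$, and let $p(k)$ be the column of the nearest letter
to the left of its head. If there is no such letter, $k$ is a root. We call the result $F(\T)$.
In Figure~\ref{fig:ex}, the only root is $1$, and $p(2)=p(4)=1$, $p(3)=2$.

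\begin{prop}\label{prop:forest}
The map $F$ is a bijection from staircase tableaux of size $n$ to labeled forests on $\{1,\dots,n\}$.
Its inverse writes $W_k$ down column $k$, in the rows
\begin{equation}\label{eq:rows}
k\quad\text{and}\quad m(c)\ \text{ for each child $c$ of $k$}.
\end{equation}
\end{prop}

\begin{proof}
Let $h(k)$ be the row of the head of column $k$ in $\T$. Take an off-diagonal letter of column $k$,
and let $c$ be the column of the next letter to its right. This next letter is $\alpha$ or $\gamma$, hence a head,
so $c$ is a child of $k$. Each child arises from exactly one letter in this way. Thus $F(\T)$ is a labeled forest,
and column $k$ is occupied in the rows $k$ and $h(c)$, for $c$ a child of $k$. As $h(k)$ is the largest of these rows,
descending induction gives $h=m$. So \eqref{eq:rows} recovers $\T$.

Conversely, start from a labeled forest. The rows \eqref{eq:rows} are distinct, because the subtrees of the children
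are disjoint and avoid $k$. The lowest is $k$ and the highest is $m(k)$. We thus get a filling with a full diagonal
which satisfies the condition on columns. The letters of row $i$ lie in columns which are ancestors of $i$.
Hence the letters to the left of the head $(m(c),c)$ lie in columns which are proper ancestors of $c$: there are none
if $c$ is a root, and otherwise the nearest is in the box $(m(c),p(c))$. Every off-diagonal letter occupies such a box,
so the next letter to its right is the head of a non-root column, which is $\alpha$ or $\gamma$. The filling is therefore a
staircase tableau, and $F$ maps it to the given forest.
\end{proof}

\begin{rem}
The idea of this coding is not new. Looking to the left of each head underlies the inversion tables of
Corteel and Dasse-Hartaut \cite{CD}. For tableaux in the letters $\alpha,\beta$, the map $F$ is, up to transposition
and the usual identifications, the bijection of Chen, Liu and Wang \cite{CLW} between permutation tableaux and
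linked partitions. They build the tableau by removing paths one at a time. We have put that construction in the closed form
\eqref{eq:rows} and added the column words.
\end{rem}

\subsection{The insertion}

\begin{prop}\label{prop:ins}
Staircase tableaux of size $n+1$ are in bijection with staircase tableaux of size $n$ equipped with one of the following choices:
\begin{itemize}
\item[(i)] a letter $x\in\{\alpha,\beta,\gamma,\delta\}$;
\item[(ii)] a column $k$, a letter $x\in\{\alpha,\gamma\}$ and a letter $x'\in\{\beta,\delta\}$.
\end{itemize}
The new column $n+1$ has the word $x$. The other column words are unchanged, except that in case
{\rm (ii)} the letter $x'$ is appended to the word of column $k$.
\end{prop}

\begin{proof}
In a labeled forest on $\{1,\dots,n+1\}$, the vertex $n+1$ has no child. Delete it, together with the last letter of
the word of its parent if it has one. The choices (i) and (ii) list the ways to undo this deletion.
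Now apply Proposition~\ref{prop:forest}.
\end{proof}

\begin{rem}
These $4+4n$ choices correspond to the border edges with a compatible bi-label in \cite[Proposition~1.7]{ABD}.
They have the same effect on the multiset of all letters and on the multiset of diagonal letters.
The map itself is different: the ribbon algorithm of \cite{ABD} is replaced here, not reproved.
\end{rem}

\section{Combinatorial applications}
\label{sec:app}

\subsection{The product formula for $Z_n(1;\alpha,\beta,\gamma,\delta;1)$}

\begin{prop}\label{prop:rec}
Put $a=\alpha y+\gamma$, $b=\beta+\delta y$ and $Z_n(y)=Z_n(y;\alpha,\beta,\gamma,\delta;1)$. Then $Z_0=1$ and
\begin{equation}\label{eq:rec}
Z_{n+1}(y)=(a+b+nab)\,Z_n(y)+(1-y)\,ab\,Z_n'(y).
\end{equation}
In particular,
$$Z_n(1)=\prod_{j=0}^{n-1}\bigl(\alpha+\beta+\gamma+\delta+j(\alpha+\gamma)(\beta+\delta)\bigr).$$
\end{prop}

\begin{proof}
At $q=1$ the weight is the product of the letters. Fix $\T$ of size $n$, let $t=t(\T)$, and apply
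Proposition~\ref{prop:ins}. The choices (i) together multiply $\w(\T)y^t$ by $a+b$. In case (ii), both new letters are diagonal,
and the old diagonal letter of column $k$ leaves the diagonal. This gives a factor $ab/y$ for $t$ values of $k$,
and $ab$ for the other $n-t$. Since
$$y^t(n-t+t/y)=ny^t+(1-y)\,ty^{t-1},$$
summing over $\T$ gives \eqref{eq:rec}. Setting $y=1$ gives the product.
\end{proof}

\begin{rem}
The product formula is due to \cite{CSSW} and already has short proofs; see also \cite{CD,HJ}.
We claim no improvement on those.
\end{rem}

\subsection{The zeros of $Z_n(y;1,1,0,1;1)$}

Let $P_n(y)=Z_n(y;1,1,0,1;1)$, and let $\T(n,k)$ be its coefficient of $y^k$. Here $a=y$ and $b=1+y$, so \eqref{eq:rec} reads
\begin{equation}\label{eq:P}
P_{n+1}(y)=\bigl(1+(n+2)y+ny^2\bigr)P_n(y)+(y-y^3)P_n'(y).
\end{equation}
Comparing coefficients, we find the recurrence of \cite{ABD}: for $n\ge1$,
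$$\T(n,k)=(k+1)\T(n-1,k)+(n+1)\T(n-1,k-1)+(n-k+1)\T(n-1,k-2).$$

\begin{prop}\label{prop:zeros}
The polynomial $P_n$ has degree $n$ and has $n$ distinct zeros in $]-1,0[$.
It is therefore stable, and its coefficients are log-concave.
\end{prop}

\begin{proof}
We have $\deg P_n\le n$ by definition, while \eqref{eq:P} gives $P_n(0)=1$ and $P_n(-1)=(-1)^n$.
The case $n=0$ is trivial. Suppose that $P_n$ has zeros $0>y_1>\dots>y_n>-1$. Then $P_n'(y_i)$ has sign $(-1)^{i-1}$,
and $y_i-y_i^3<0$, so $P_{n+1}(y_i)$ has sign $(-1)^i$. Hence $P_{n+1}$ alternates in sign at the $n+2$ points
$0,y_1,\dots,y_n,-1$, which yields $n+1$ zeros. Log-concavity follows from Newton's inequalities.
\end{proof}

\begin{rem}
The alternation argument is classical. Hitczenko and Janson \cite{HJ} obtained a two-parameter recurrence
equivalent to \eqref{eq:rec}, and the reality of the corresponding zeros.
\end{rem}

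\subsection{A direct bijection for $Z_n(1;1,1,1,0;0)$}

Let $\cS_n$ be the set of staircase tableaux of size $n$ with no letter $\delta$ and no box of weight $q$.
It has $Z_n(1;1,1,1,0;0)$ elements.

A {\em lazy path} of size $n$ goes from $(0,0)$ to $(2n,0)$ by steps $U=(1,1)$, $D=(1,-1)$ and $H=(2,0)$,
where $H$ is allowed only on the horizontal axis. Its {\em factors} are the pieces between consecutive visits to the axis.
For such a path $P$, we write $|P|_U$, $|P|_D$, $|P|_H$ for the numbers of steps of each kind, and $N(P)$ for the number
of factors below the axis. We let $A(P)$ be the length of the initial run of $U$'s or of $D$'s, with $A(P)=0$ if $P$ is
empty or starts with $H$.

Deleting the first column of a tableau in $\cS_{n+1}$ leaves a tableau in $\cS_n$, since boxes only look to the right
and downwards. The next lemma describes the reverse operation.

\begin{lem}\label{lem:col}
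Let $\T\in\cS_n$ have $r$ free rows. In a new first column, call {\em available} the diagonal box and the $r$ boxes lying in free rows of $\T$.
The extensions of $\T$ in $\cS_{n+1}$ are obtained by writing one of the words
$$\beta\beta^r,\qquad \gamma\beta^r,\qquad \alpha\beta^{r-i}\quad(0\le i\le r)$$
downwards in the lowest available boxes. They have $0$, $1$ and $i+1$ free rows respectively.
\end{lem}

\begin{proof}
A box which is not available sees a $\beta$ to its right, so it stays empty and has weight $1$.
In the available boxes, the staircase conditions require only that the diagonal be filled and that the letters under the head be $\beta$.
An empty available box sees $\alpha$ or $\gamma$ to its right, so it has weight $1$ exactly when it sees $\alpha$ below,
that is, when it lies above the head and the head is $\alpha$. This gives the list. The free rows of the extension
are the rows of the available boxes which did not receive a $\beta$.
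\end{proof}

\begin{thm}\label{thm:main}
There is an explicit bijection $\Phi$ from $\cS_n$ to the lazy paths of size $n$ such that, if $P=\Phi(\T)$, then $\T$ has
\begin{itemize}
\item $N(P)$ letters $\gamma$;
\item $|P|_U-N(P)$ letters $\alpha$;
\item $|P|_D+|P|_H-A(P)$ letters $\beta$;
\item $|P|_H$ columns indexed by $\beta$;
\item $A(P)$ rows indexed by $\alpha$ or $\gamma$, that is, $A(P)$ free rows.
\end{itemize}
\end{thm}

\begin{proof}
The empty tableau goes to the empty path. Suppose that $\Phi$ is a bijection in size $n$ which sends the number of free rows to $A$.
Let $\T\in\cS_n$ have $r$ free rows and let $P=\Phi(\T)$. If $r\ge1$, write $P=S^rQ$ with $S\in\{U,D\}$, and let $\bar S$ be the
other element of $\{U,D\}$. We map the extensions of $\T$ given by Lemma~\ref{lem:col} to lazy paths as follows:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
\text{new column} & \text{new path} & \text{free rows, and value of }A\\ \hline
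\beta\beta^r & H\,P & 0\\
\gamma\beta^r & DU\,P & 1\\
\alpha\beta^r & UD\,P & 1\\
\alpha\beta^{r-i}\quad(1\le i\le r) & S^i\,(S\bar S)\,S^{r-i}Q & i+1
\end{array}
$$
A lazy path of size $n+1$ begins with exactly one of $H$, $DU$, $UD$, or $S^i(S\bar S)$ with $i\ge1$ and $S\in\{U,D\}$.
Removing that $H$, $DU$, $UD$ or $(S\bar S)$ leaves a lazy path $P$ of size $n$, which in the last case starts with $S^i$,
so that $i\le A(P)$. Hence every lazy path of size $n+1$ occurs exactly once in the table.
With the last column of the table, this completes the induction.

The table also shows that a head $\beta$ adds one step $H$, that a head $\alpha$ or $\gamma$ adds one $U$ and one $D$, and that
only a head $\gamma$ changes $N$, which it increases by one. This counts the letters $\gamma$, the letters $\alpha$ and the
columns indexed by $\beta$. Finally, each of the $n-A(P)$ rows which are not free contains exactly one $\beta$, and $n=|P|_D+|P|_H$.
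\end{proof}

For instance, adding the columns of Figure~\ref{fig:ex} from right to left gives the paths
$$DU,\qquad DDUU,\qquad DDUDUU,\qquad HDDUDUU.$$

\begin{rem}
Unwinding the induction gives $\Phi$ in one pass. Write one $U$ for each free row. Then read the column words from left to right,
writing $H$ for a head $\beta$, $D$ for a head $\alpha$ or $\gamma$, and $U$ for any other letter. Lastly, reflect the factors
whose final step came from a $\gamma$. This reading follows the traversal of the binary tree in \cite{ABD}, and the reflection is theirs,
so the novelty lies in the proof rather than in the map.

In \cite[Proposition~2.6]{ABD}, $A$ is described as the initial run of steps $U$. This must be read before the reflection, as our definition
does: the tableau of size $1$ containing $\gamma$ has one free row, and its path is $DU$.
\end{rem}

\begin{rem}
Both growth rules are variants of standard ones. Staircase tableaux are grown by their first column, keeping track of free rows, in
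\cite{DH} for example. Growing Dyck paths by inserting a peak in an end run is a basic example of the ECO method \cite{ECO}.
The point of the proof is that for $\delta=q=0$ the two rules coincide.
\end{rem}

\bigskip
\noindent
{\bf\large A further question.}
The insertion of Proposition~\ref{prop:ins} controls the diagonal but not the power of $q$.
We do not know whether a similar insertion can control both.

\end{document}
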